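# High-order BDF schemes for subdiffusion models with time-dependent coefficients and a rough source term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform time stepping for subdiffusion equations with a time-dependent elliptic operator, nonsmooth initial data and a singular source. We extend the integral-derivative BDF method (ID$m$-BDF$k$) to this setting and prove that it has order $k$ for every $k\le 6$. To our knowledge, no order above two was known for such operators and data on uniform meshes, even with a smooth source. The source need not have the form $t^\mu f(t)$ or $t^\mu*f(t)$. It may be any integrable function, measure, or derivative of a measure, provided it is regular just before the time at which the error is measured. The number of integrations that we require is shown to be necessary. The parabolic case is included.

## 1. Introduction

In subdiffusive transport the mean squared displacement of a particle grows like $t^\alpha$ with $\alpha<1$ [14]. For a medium that changes in time, the standard model is

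$$
\partial_t^\alpha(u-v)-A(t)u=g,\qquad 0<t\le T,\qquad A(t)=\nabla\cdot(a(x,t)\nabla), \tag{1.1}
$$

with initial value $v$ and homogeneous Dirichlet boundary conditions. Singular right-hand sides arise when one fractional model is rewritten as another [1], and also when a source is switched on and off or acts as an impulse. We allow $0<\alpha\le1$.

Two lines of work use convolution quadrature on a uniform mesh for (1.1).

The first concerns a time-independent operator. For smooth $g$, correcting the starting steps of BDF$k$ gives order $k$ [2, 7]. Zhou and Tian [19] obtained second order for power-type singular sources. Chen, Shi and Zhou [1] introduced the ID1-BDF2 and ID2-BDF2 schemes and proved second order for $g=t^\mu f(t)$ and $g=t^\mu*f(t)$. Shi and Chen [16] raised the order to $k\le6$ for these sources with $\mu>-1$, and Shi, Chen and Cao [17] treated $-2<\mu<-1$. The proofs in [1, 16, 17] expand the source in powers of $t$, so the singularity must be of power type and located at $t=0$. Graded meshes offer a different remedy; see, for example, [5].

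The second line concerns a time-dependent operator. Jin, Li and Zhou proved first order for backward Euler [8] and second order for a corrected BDF2 scheme [9], with nonsmooth $v$ and a source that is regular in time. At the end of [9, Section 2] they identify higher order as an unresolved problem. They add, with reference to [15], that it seems to be open even for $\alpha=1$.

We solve this problem and remove the structural assumption on the source. A special case of our main result, Theorem 5.1, reads as follows. Let $k\le6$, let $A(t)$ be $C^{k+1}$ in time, and let $v\in L^2(\Omega)$. Let $g\in L^1(0,T;L^2(\Omega))$ be of class $W^{k,1}$ on $(t_n/2,t_n)$. Then the scheme (2.5) with $m=k$ and step $\tau$ satisfies

$$
\|U^n-u(t_n)\|\le c\tau^k\Big(t_n^{-k}\|v\|+t_n^{\alpha-1-k}\int_0^{t_n}\|g(s)\|\,ds+\int_{t_n/2}^{t_n}(t_n-s)^{\alpha-1}\|g^{(k)}(s)\|\,ds\Big).
$$

The theorem also allows an arbitrarily short interval in place of $(t_n/2,t_n)$, and sources that are measures or their derivatives.

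The smoothing of the source is taken from [1, 16], and it is related to the smoothing of initial data in [10]. The contour estimates follow Lubich [12, 13] and [7]. Freezing the coefficient is Levi's method [18], used for subdiffusion in [8, 9], and the recursion in Lemma 3.3 is of the kind used for parabolic parametrices [3]. The new step is to run that recursion for the equation and for the scheme simultaneously. Multiplication by time corresponds to $-\partial_z$ for both the continuous and the discrete transform. The two expansions therefore agree to order $k$ term by term, and what remains is driven by a smooth, compatible source.

Section 2 defines the method. Sections 3, 4 and 5 treat compatible sources, a single singularity at an arbitrary time, and general sources, in that order. Section 6 gives examples and a lower bound.

## 2. ID$m$-BDF$k$ method

Fix integers $1\le p\le k\le6$, $m\ge0$ and $K\ge p$. Here $p$ is the order to be proved, and the main case is $p=k$. Write $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$.

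The BDF$k$ symbol is $\delta(\xi)=\sum_{j=1}^k(1-\xi)^j/j$. By consistency and $A(\vartheta)$-stability [6, Chapter V], there is $\vartheta_k\in(0,\pi/2]$ such that

$$
\delta(e^{-\zeta})=\zeta\big(1+O(|\zeta|^k)\big)\ \ (\zeta\to0),\qquad
\delta(\xi)\ne0,\ \ |\arg\delta(\xi)|\le\pi-\vartheta_k\ \ (|\xi|\le1,\ \xi\ne1). \tag{2.1}
$$

Let $D\hookrightarrow X$ be complex Banach spaces. We write $\|\cdot\|$ for the norms of $X$ and $\mathcal L(X)$, and $\|\cdot\|_D$ for those of $D$ and $\mathcal L(X,D)$. We assume:

**(A1)** For some $\phi\in(\alpha(\pi-\vartheta_k),\pi)$, all $\lambda\in\Sigma_\phi$ and all $t\in[0,T]$, the operator $\lambda-A(t):D\to X$ is invertible and
$$|\lambda|\,\|(\lambda-A(t))^{-1}\|+\|(\lambda-A(t))^{-1}\|_D\le c.$$

**(A2)** $A\in C^K([0,T];\mathcal L(D,X))$.

For (1.1), take $X=L^2(\Omega)$ and $D=H^2(\Omega)\cap H_0^1(\Omega)$ with $\Omega$ bounded and convex. Both assumptions hold if $a\in C^K([0,T];W^{1,\infty}(\Omega))$ is real, symmetric and uniformly positive definite, by self-adjointness and elliptic regularity [4].

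Constants $c$ may depend on $\alpha$, $T$, the fixed integers and the bounds in (A1), (A2). They never depend on $\tau$, $n$, the data, or the parameters $s$ and $\eta$ introduced below.

Functions and distributions vanish for $t<0$. Let $\omega_\beta$ be the distribution with Laplace transform $z^{-\beta}$. For $\beta>0$ we take $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $\omega_\beta(t)=0$ for $t\le0$. Put $J^\beta=\partial_t^{-\beta}=\omega_\beta*$. Then (1.1) becomes

$$
Lu:=\partial_t^\alpha u-A(t)u=\omega_{1-\alpha}v+g. \tag{2.2}
$$

A *solution* is a distribution $u=\partial_t^KW$ satisfying the equation on $(-\infty,T)$, where $W\in C((-\infty,T];D)$ vanishes for $t\le0$. This class contains $L^1(0,T;D)$. The product with $A$ is the usual one:

$$
A\,\partial_t^KW=\sum_{l=0}^K(-1)^l\binom Kl\partial_t^{K-l}\big(A^{(l)}W\big). \tag{2.3}
$$

We consider sources

$$
g=\partial_t^rh,\qquad r\ge-1\text{ an integer},\qquad dh=q\,d\nu, \tag{2.4}
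$$

where $\nu$ is a finite positive Borel measure on $[0,T)$ and $q\in L^1(\nu;X)$. We write $d|h|=\|q\|\,d\nu$. For $X=L^2(\Omega)$, the case $r=-1$ consists of the functions of bounded variation, and $r=0$ consists of the finite measures, including all integrable functions. Hypersingular sources have $r\ge1$.

### 2.1. Discretization schemes

Let $\tau=T/N$ and $t_n=n\tau$. Sequences vanish for $n\le0$. Define

$$
\partial_\tau^\gamma Y^n=\tau^{-\gamma}\sum_{j=0}^nb_j^{(\gamma)}Y^{n-j},\qquad \delta(\xi)^\gamma=\sum_{j\ge0}b_j^{(\gamma)}\xi^j .
$$

For $m\ge r+1$, put

$$
G^n=J^mg(t_n)=\int_{[0,t_n)}\omega_{m-r}(t_n-s)\,dh(s),\qquad \chi^n=\partial_\tau^m\omega_{m+1}(t_n).
$$

The ID$m$-BDF$k$ method for (2.2) is

$$
L_\tau U^n:=\partial_\tau^\alpha U^n-A(t_n)U^n=\partial_\tau^\alpha\chi^n\,v+\partial_\tau^mG^n,\qquad 1\le n\le N. \tag{2.5}
$$

Since $b_0^{(\alpha)}>0$, each step is uniquely solvable by (A1).

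**Remark 2.1.** We have $\chi^n=1$ for $n>km$. If $A$ is constant and $v\in D$, then $V^n=U^n-\chi^nv$ satisfies
$$\partial_\tau^\alpha V^n-AV^n=\partial_\tau^m\Big(\frac{t_n^m}{m!}Av+G^n\Big),$$
which is the scheme of [1, 16]. The form (2.5) never applies $A(t)$ to $v$, and it uses no derivatives of the coefficient.

Write $\delta_\tau(z)=\delta(e^{-z\tau})/\tau$. The following is a version of the estimates in [7] on an open set, which we need in order to differentiate in $z$.

**Lemma 2.1.** *There is $\theta_0\in(\pi/2,\pi)$ with $\alpha\theta_0<\phi$ and $\sin\theta_0>\pi/4$ such that the following holds. For $z\in\Sigma_{\theta_0}$ with $\tau|z|<5$, and for $\gamma\in\{\alpha,m\}$,*

$$
\delta_\tau(z)\in\Sigma_\pi,\quad \delta_\tau(z)^\alpha\in\Sigma_\phi,\quad c^{-1}|z|\le|\delta_\tau(z)|\le c|z|,\quad |\delta_\tau(z)^\gamma-z^\gamma|\le c\tau^p|z|^{p+\gamma}.
$$

*The two inclusions also hold whenever $\operatorname{Re}z>0$.*

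*Proof.* Choose $\phi_0\in(\pi-\vartheta_k,\pi)$ with $\alpha\phi_0<\phi$, and $\theta'\in(\pi/2,\phi_0)$. Put $\zeta=z\tau$. By the first part of (2.1), the claims hold for $\zeta\in\Sigma_{\theta'}$ with $|\zeta|\le\epsilon$, if $\epsilon$ is small.

On the compact set $\{\operatorname{Re}\zeta\ge0,\ \epsilon\le|\zeta|\le5\}$ we have $e^{-\zeta}\ne1$. Hence $\delta(e^{-\zeta})$ stays in a compact subset of $\Sigma_{\phi_0}$. By continuity this remains true for $|\arg\zeta|\le\theta_0$ and $\epsilon\le|\zeta|\le5$, if $\theta_0<\theta'$ is close to $\pi/2$. On that set the inequalities follow from boundedness. The last assertion is immediate from (2.1). ∎

Fix angles $\theta_0>\theta_1>\dots>\theta_K>\theta>\pi/2$ and radii $5=d_0>d_1>\dots>d_K>4$, and set

$$
\Lambda_j=\{z\in\Sigma_{\theta_j}:\tau|z|<d_j\}.
$$

### 2.2. Solution representation

Let $\Gamma_\kappa=\{|z|=\kappa,\ |\arg z|\le\theta\}\cup\{|z|\ge\kappa,\ \arg z=\pm\theta\}$. By scaling, for each real $\gamma$,

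$$
\int_{\Gamma_{1/t}}|e^{zt}|\,|z|^{-\gamma}\,|dz|\le ct^{\gamma-1}. \tag{2.6}
$$

This gives the following standard fact [12, 13]. In Lemmas 2.2 and 2.4 the values may lie in any Banach space.

**Lemma 2.2.** *Let $\hat y$ be holomorphic in $\Sigma_{\theta_K}$ with $\|\hat y(z)\|\le C|z|^{-\gamma}$. Then $\hat y$ is the Laplace transform of a distribution $y$ supported in $[0,\infty)$. For $t>0$ and $i\ge0$,*

$$
y(t)=\frac1{2\pi \mathrm i}\int_{\Gamma_\kappa}e^{zt}\hat y(z)\,dz,\qquad \|y^{(i)}(t)\|\le cC\,t^{\gamma-1-i}.
$$

*If $\gamma>0$, then $y$ is this locally integrable function.*

**Lemma 2.3.** *If $u=\partial_t^KW$ solves $Lu=\rho$ and $J^{K-1}\rho\in L^1(0,T;X)$, then*

$$
\max_{[0,T]}\|W\|_D\le c\|J^{K-1}\rho\|_{L^1(0,T;X)}.
$$

*In particular, solutions are unique, and their restrictions to $(-\infty,t)$ depend only on the source there.*

*Proof.* Apply $J^K$ to the equation and use (2.3). This gives $\partial_t^\alpha W-AW=J^1H$, where

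$$
H=J^{K-1}\rho+\sum_{l=1}^K(-1)^l\binom KlJ^{l-1}\big(A^{(l)}W\big).
$$

Fix $\sigma\in(0,T]$ and let $E_\sigma$ have Laplace transform $(z^\alpha-A(\sigma))^{-1}$. Then

$$
W=E_\sigma*\big[(A-A(\sigma))W\big]+(J^1E_\sigma)*H,
$$

and both sides are continuous in $X$. By Lemma 2.2, $\|E_\sigma(t)\|_D\le c/t$ and $\|J^1E_\sigma(t)\|_D\le c$. Evaluate at $t=\sigma$ and use the Lipschitz continuity of $A$ to get

$$
\|W(\sigma)\|_D\le c\|J^{K-1}\rho\|_{L^1}+c\int_0^\sigma\|W(t)\|_D\,dt .
$$

Gronwall's inequality gives the bound. ∎

### 2.3. Discrete solution representation

Let $s\in[0,T)$, not necessarily a grid point. For a sequence $(Y^n)_{n\ge1}$ that vanishes when $t_n\le s$, define the *transform based at $s$* by

$$
\widetilde Y(z)=\tau\sum_nY^ne^{-z(t_n-s)}.
$$

It turns $\partial_\tau^\gamma$ into multiplication by $\delta_\tau(z)^\gamma$, and multiplication by $t_n-s$ into $-\partial_z$.

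**Lemma 2.4.** *Suppose that $\widetilde Y$ converges for $\operatorname{Re}z>0$ and extends holomorphically to $\Lambda_K$. Let $t=t_n-s>0$.*

*(a) If $\|\widetilde Y(z)\|\le C|z|^{-\gamma}$ on $\Lambda_K$, then $\|Y^n\|\le cC\max(t,\tau)^{\gamma-1}$.*

*(b) Let $\hat y$ be as in Lemma 2.2 with $\gamma\le p+1$. If $\|\widetilde Y(z)-\hat y(z)\|\le C\tau^p|z|^{p-\gamma}$ on $\Lambda_K$, then*
$$\|Y^n-y(t)\|\le cC\tau^pt^{\gamma-1-p}.$$

*Proof.* Put $\kappa=1/\max(t,\tau)$ and $\Gamma_\kappa^\tau=\{z\in\Gamma_\kappa:|\operatorname{Im}z|\le\pi/\tau\}$. Fourier inversion and Cauchy's theorem give

$$
Y^n=\frac1{2\pi \mathrm i}\int_{\kappa-\mathrm i\pi/\tau}^{\kappa+\mathrm i\pi/\tau}e^{zt}\widetilde Y(z)\,dz=\frac1{2\pi \mathrm i}\int_{\Gamma_\kappa^\tau}e^{zt}\widetilde Y(z)\,dz .
$$

Indeed, the region between the two paths lies in $\Lambda_K$, because $\sqrt{1+\pi^2}<4$ and $\pi/\sin\theta<4$. The two horizontal connecting segments cancel, because $e^{zt}\widetilde Y(z)$ has period $2\pi\mathrm i/\tau$ for $\operatorname{Re}z>0$ and this identity continues analytically along them.

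For $t\ge\tau$, (a) follows from (2.6). For $t<\tau$, the path has length at most $c/\tau$, and on it $|z|\asymp1/\tau$ and $|e^{zt}|\le e$. This proves (a).

For (b) with $t\ge\tau$, subtract the two contour integrals. On $\Gamma_\kappa\setminus\Gamma_\kappa^\tau$ we have $\tau|z|\ge1$, so $\|\hat y(z)\|\le C\tau^p|z|^{p-\gamma}$ there. Now (2.6) gives the claim.

For $t<\tau$, part (a) and Lemma 2.2 give $\|Y^n\|+\|y(t)\|\le cC(\tau^{\gamma-1}+t^{\gamma-1})$. This is at most $cC\tau^pt^{\gamma-1-p}$ because $\gamma\le p+1$. ∎

## 3. Convergence analysis: Compatible source function

### 3.1. A few technical lemmas

**Lemma 3.1.** *The solution of $L_\tau U^n=F^n$ satisfies*
$$\|U^n\|\le c\tau\sum_{j=1}^nt_{n-j+1}^{\alpha-1}\|F^j\|.$$

*Proof.* Let $(E_j^n)_n$ be the sequence of operators for which $(\partial_\tau^\alpha-A(t_j))E_j^n$ equals $\tau^{-1}I$ if $n=j$ and $0$ otherwise. Its transform based at $t_{j-1}$ is $e^{-z\tau}(\delta_\tau(z)^\alpha-A(t_j))^{-1}$. Lemmas 2.1 and 2.4(a) give

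$$
\|E_j^n\|\le ct_{n-j+1}^{\alpha-1},\qquad \|E_j^n\|_D\le ct_{n-j+1}^{-1},\qquad n\ge j.
$$

Define $\varphi^n$ recursively by

$$
\varphi^n=F^n+\tau\sum_{j<n}(A(t_n)-A(t_j))E_j^n\varphi^j .
$$

Substitution shows that $U^n=\tau\sum_{j\le n}E_j^n\varphi^j$. The operators $(A(t_n)-A(t_j))E_j^n$ are uniformly bounded on $X$. The discrete Gronwall inequality therefore yields $\|\varphi^n\|\le\|F^n\|+c\tau\sum_{j<n}\|F^j\|$. The claim follows, since $\tau\sum_{j\le n}t_j^{\alpha-1}\le c$ and $1\le ct_{n-j+1}^{\alpha-1}$. ∎

A scalar sequence $F^n$ vanishing for $t_n\le s$ is called *$(\beta,s)$-admissible* if its transform based at $s$ converges for $\operatorname{Re}z>0$, extends holomorphically to $\Lambda_0$, and satisfies there

$$
|\widetilde F(z)-z^{-\beta}|\le c\tau^p|z|^{p-\beta}. \tag{3.1}
$$

**Lemma 3.2.** *(a) If $\beta$ is an integer, $j\in\{0,m\}$ and $j+\beta\ge p$, then $\partial_\tau^j\omega_{j+\beta}(t_n-s)$ is $(\beta,s)$-admissible, uniformly in $s$.*

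*(b) If $m+1\ge p$, then $\partial_\tau^\alpha\chi^n$ is $(1-\alpha,0)$-admissible.*

*Proof.* Let $s+\varsigma\tau$, with $0<\varsigma\le1$, be the first grid point larger than $s$. Then

$$
\tau\sum_{t_n>s}e^{-z(t_n-s)}=z^{-1}+\tau\Psi(z\tau),\qquad \Psi(\zeta)=\frac{e^{-\varsigma\zeta}}{1-e^{-\zeta}}-\frac1\zeta .
$$

The function $\Psi$ is holomorphic for $|\zeta|<2\pi$ and bounded for $|\zeta|\le6$, uniformly in $\varsigma$. Apply $(-\partial_z)^{l-1}/(l-1)!$ with $l=j+\beta$. We find that the transform of $\omega_l(t_n-s)$ is $z^{-l}+O(\tau^l)$ on $\Lambda_0$. By Lemma 2.1,

$$
|\widetilde F(z)-z^{-\beta}|\le|\delta_\tau(z)^j-z^j|\,|z|^{-l}+c|z|^j\tau^l\le c\big((\tau|z|)^p+(\tau|z|)^l\big)|z|^{-\beta}.
$$

This proves (a), since $l\ge p$ and $\tau|z|<5$. In particular $\chi^n$ is $(1,0)$-admissible when $m+1\ge p$. Multiplying its transform by $\delta_\tau(z)^\alpha$ and using Lemma 2.1 again gives (b). ∎

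Let $\beta\le p$, let $F^n$ be $(\beta,s)$-admissible, and put $A_l=A^{(l)}(s)/l!$. For integers $0\le j\le\min(p-\beta,K)$, we define $\mathcal L(X,D)$-valued distributions $y_j$, supported in $t\ge s$, and sequences $Y_j^n$, vanishing for $t_n\le s$, by

$$
(\partial_t^\alpha-A_0)y_0=\omega_\beta(t-s)I,\qquad (\partial_t^\alpha-A_0)y_j=\sum_{l=1}^j(t-s)^lA_ly_{j-l}\quad(j\ge1), \tag{3.2}
$$

$$
(\partial_\tau^\alpha-A_0)Y_0^n=F^nI,\qquad (\partial_\tau^\alpha-A_0)Y_j^n=\sum_{l=1}^j(t_n-s)^lA_lY_{j-l}^n\quad(j\ge1). \tag{3.3}
$$

**Lemma 3.3.** *The Laplace transform $R_j$ of $y_j(s+\cdot)$ satisfies $\|R_j(z)\|_D\le c|z|^{-\beta-j}$ on $\Sigma_{\theta_j}$. For $t>s$, $t_n>s$ and $i\ge0$,*

$$
(t-s)^{-\alpha}\|y_j^{(i)}(t)\|+\|y_j^{(i)}(t)\|_D\le c(t-s)^{\beta+j-1-i}, \tag{3.4}
$$

$$
(t_n-s)^{-\alpha}\|Y_j^n-y_j(t_n)\|+\|Y_j^n-y_j(t_n)\|_D\le c\tau^p(t_n-s)^{\beta+j-1-p}. \tag{3.5}
$$

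*Proof.* In terms of transforms, (3.2) reads

$$
R_0=z^{-\beta}(z^\alpha-A_0)^{-1},\qquad R_j=(z^\alpha-A_0)^{-1}\sum_{l=1}^jA_l(-\partial_z)^lR_{j-l}.
$$

The transforms $\widetilde Y_j$ obey the same recursion, with $z^\alpha$ replaced by $\delta_\tau(z)^\alpha$ and $z^{-\beta}$ by $\widetilde F(z)$. They converge for $\operatorname{Re}z>0$, because $(\tau^{-\alpha}\delta(\xi)^\alpha-A_0)^{-1}$ is holomorphic for $|\xi|<1$. They extend to $\Lambda_0$ by Lemma 2.1.

Put $\|R\|_z=|z|^\alpha\|R\|+\|R\|_D$. Both resolvents are bounded in this norm, on $\Sigma_{\theta_0}$ and on $\Lambda_0$ respectively. We prove by induction on $j$ that

$$
\|R_j\|_z\le c|z|^{-\beta-j}\ \text{ on }\Sigma_{\theta_j},\qquad \|\widetilde Y_j-R_j\|_z\le c\tau^p|z|^{p-\beta-j}\ \text{ on }\Lambda_j. \tag{3.6}
$$

For $j=0$ the first bound is (A1). The second follows from Lemma 2.1, (3.1) and

$$
\widetilde Y_0-R_0=(\delta_\tau^\alpha-A_0)^{-1}\big[(z^\alpha-\delta_\tau^\alpha)R_0+(\widetilde F-z^{-\beta})I\big].
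$$

Let $j\ge1$. Every $z\in\Sigma_{\theta_j}$ is the centre of a disc of radius comparable to $|z|$ contained in $\Sigma_{\theta_{j-1}}$, and the same holds for $\Lambda_j\subset\Lambda_{j-1}$. For $1\le l\le j$, Cauchy's estimate and the induction hypothesis give

$$
\|\partial_z^lR_{j-l}\|_D\le c|z|^{-\beta-j},\qquad \|\partial_z^l(\widetilde Y_{j-l}-R_{j-l})\|_D\le c\tau^p|z|^{p-\beta-j}.
$$

The first of these yields the bound on $R_j$. The bound on the difference then follows from

$$
\widetilde Y_j-R_j=(\delta_\tau^\alpha-A_0)^{-1}\Big[(z^\alpha-\delta_\tau^\alpha)R_j+\sum_{l=1}^jA_l(-\partial_z)^l(\widetilde Y_{j-l}-R_{j-l})\Big].
$$

This proves (3.6).

Finally, apply Lemmas 2.2 and 2.4(b), with $\gamma=\alpha+\beta+j$ in $\mathcal L(X)$ and with $\gamma=\beta+j$ in $\mathcal L(X,D)$. Both values are at most $p+1$, because $j\le p-\beta$. ∎

### 3.2. Error analysis for a compatible source

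**Theorem 3.4.** *Let $H\in L^1(0,T;X)$ and $\rho=J^pH$. Then $Lw=\rho$ has a solution $w\in C([0,T];D)$ with $\|w(t)\|_D\le c\int_0^t\|H\|$. The solution of $L_\tau w^n=\rho(t_n)$ satisfies*

$$
\|w^n-w(t_n)\|\le c\tau^p\int_0^{t_n}(t_n-\sigma)^{\alpha-1}\|H(\sigma)\|\,d\sigma .
$$

*Proof.* Let $P(t,\sigma)$ and $P^n(\sigma)$ be $y_0(t)$ and $Y_0^n$ for the choice $s=\sigma$, $\beta=p$, $F^n=\omega_p(t_n-\sigma)$. This sequence is admissible by Lemma 3.2(a). The contour representation shows that $P$ and its $t$-derivatives are continuous for $\sigma<t$.

Put $S(t,\sigma)=(A(t)-A(\sigma))P(t,\sigma)$. By (3.4) and Leibniz' rule,

$$
\|\partial_t^iS(t,\sigma)\|\le c(t-\sigma)^{p-i},\qquad 0\le i\le p.
$$

Thus $Q=\partial_t^pS$ is bounded, and $S(\cdot,\sigma)=J^pQ(\cdot,\sigma)$ when both are extended by zero to $t\le\sigma$. By the Neumann series, the Volterra equation

$$
\varphi(t)-\int_0^tQ(t,\sigma)\varphi(\sigma)\,d\sigma=H(t)
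$$

has a solution with $\|\varphi(t)\|\le\|H(t)\|+c\int_0^t\|H\|$. Define

$$
w(t)=\int_0^tP(t,\sigma)\varphi(\sigma)\,d\sigma,\qquad Z^n=\int_0^{t_n}P^n(\sigma)\varphi(\sigma)\,d\sigma .
$$

Since $\|P\|_D\le c$, the function $w$ is continuous in $D$ and obeys the stated bound. By (3.2) and Fubini's theorem,

$$
Lw=J^p\varphi-\int_0^tS(t,\sigma)\varphi(\sigma)\,d\sigma=J^pH=\rho .
$$

The same computation with (3.3) gives

$$
L_\tau Z^n=\rho(t_n)-\int_0^{t_n}(A(t_n)-A(\sigma))\big(P^n(\sigma)-P(t_n,\sigma)\big)\varphi(\sigma)\,d\sigma .
$$

By the $D$-norm bound in (3.5), the last integral has norm at most $c\tau^p\int_0^{t_n}\|H\|$. Lemma 3.1 then gives $\|w^n-Z^n\|\le c\tau^p\int_0^{t_n}\|H\|$. By the $X$-norm bound in (3.5),

$$
\|Z^n-w(t_n)\|\le c\tau^p\int_0^{t_n}(t_n-\sigma)^{\alpha-1}\|\varphi(\sigma)\|\,d\sigma .
$$

Insert the bound on $\varphi$ and use $1\le c(t_n-\sigma)^{\alpha-1}$ to conclude. ∎

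## 4. Convergence analysis: Singular source function $\omega_\beta(t-s)x$

In this section we assume one of the following:

- $\beta\le p$ is an integer and $s\in[0,T)$ is arbitrary;
- $\alpha<1$, $\beta=1-\alpha$ and $s=0$.

Put $M=\lfloor p-\beta\rfloor+1$ and $\varepsilon=\beta+M-p$. Then $\varepsilon=1$ in the first case and $\varepsilon=1-\alpha$ in the second. We assume $K\ge M$ and fix a $(\beta,s)$-admissible sequence $F^n$.

Let $B_l(t)=A(t)-\sum_{i<l}(t-s)^iA_i$. For $1\le l\le M$, Taylor's theorem and $t-s\le T$ give

$$
\|B_l^{(i)}(t)\|_{\mathcal L(D,X)}\le c(t-s)^{l-i},\qquad t>s,\quad 0\le i\le K. \tag{4.1}
$$

**Lemma 4.1.** *Let $y=\sum_{j<M}y_j$ and $Y^n=\sum_{j<M}Y_j^n$. Then $J^Ky$ is continuous in $\mathcal L(X,D)$, and*

$$
Ly=\omega_\beta(t-s)I-\rho,\qquad L_\tau Y^n=F^nI-\rho^n .
$$

*Here $\rho=J^pH$, and $H$, $\rho$, $\rho^n$ vanish at times not exceeding $s$. At later times,*

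$$
\|H(t)\|\le c(t-s)^{\varepsilon-1},\qquad \|\rho^n-\rho(t_n)\|\le c\tau^p(t_n-s)^{\varepsilon-1}.
$$

*Proof.* Put $W_j=J^Ky_j$. By Lemmas 3.3 and 2.2,
$$\|W_j^{(i)}(t)\|_D\le c(t-s)^{\beta+j+K-1-i}.$$
Since $\beta+K\ge\beta+M>1$, each $W_j$ is continuous.

Summing (3.2) and (3.3) over $j<M$ gives the two equations, with

$$
\rho=\sum_{j<M}B_{M-j}\,y_j,\qquad \rho^n=\sum_{j<M}B_{M-j}(t_n)Y_j^n .
$$

We first check that $\rho$ has no singular part at $t=s$. For $i+l\le K$, (4.1) gives

$$
\big\|\partial_t^i\big(B_{M-j}^{(l)}W_j\big)(t)\big\|\le c(t-s)^{\beta+M-1+K-l-i},\qquad t>s,
$$

and the exponent is positive. So $B_{M-j}^{(l)}W_j$ is $C^{K-l}$ across $t=s$. By (2.3), the distributional product $B_{M-j}y_j$ equals the pointwise product for $t>s$, extended by zero.

Next, (3.4) and (4.1) give

$$
\|\rho^{(i)}(t)\|\le c(t-s)^{\beta+M-1-i}=c(t-s)^{\varepsilon+p-1-i},\qquad 0\le i\le p .
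$$

The derivatives of order less than $p$ vanish at $s$, and $H=\rho^{(p)}$ is integrable. Hence $\rho=J^pH$.

Finally, (3.5) and (4.1) give

$$
\|\rho^n-\rho(t_n)\|\le c\sum_{j<M}(t_n-s)^{M-j}\,\tau^p(t_n-s)^{\beta+j-1-p}\le c\tau^p(t_n-s)^{\varepsilon-1}.\qquad∎
$$

**Theorem 4.2.** *For $x\in X$, the equation $Lu=\omega_\beta(t-s)x$ has a unique solution. It vanishes for $t<s$ and is continuous on $(s,T]$, where*
$$\|u(t)\|\le c\big(1+(t-s)^{\alpha+\beta-1}\big)\|x\|.$$
*If $\beta=p$, it is continuous in $X$ on $(-\infty,T]$. The solution of $L_\tau U^n=F^nx$ vanishes for $t_n\le s$, and for $t_n>s$ it satisfies*

$$
\|U^n-u(t_n)\|\le c\tau^p(t_n-s)^{\alpha+\beta-1-p}\|x\|. \tag{4.2}
$$

*Proof.* Let $w$ and $w^n$ be given by Theorem 3.4 for the source $\rho x$ of Lemma 4.1. Then $u=yx+w$ is a solution, and it is unique by Lemma 2.3. Its stated properties follow from (3.4) and Lemma 2.2. Moreover,

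$$
U^n=Y^nx+w^n+e^n,\qquad L_\tau e^n=(\rho^n-\rho(t_n))x .
$$

By (3.5), $\|Y^nx-y(t_n)x\|$ is bounded by the right-hand side of (4.2). Theorem 3.4 and Lemmas 3.1 and 4.1 give

$$
\|w^n-w(t_n)\|+\|e^n\|\le c\tau^p\|x\|\Big(\int_s^{t_n}(t_n-\sigma)^{\alpha-1}(\sigma-s)^{\varepsilon-1}d\sigma+\tau\sum_{s<t_j\le t_n}t_{n-j+1}^{\alpha-1}(t_j-s)^{\varepsilon-1}\Big).
$$

If $\varepsilon=1$, both terms in parentheses are at most $T^\alpha/\alpha$. If $\varepsilon=1-\alpha$ and $s=0$, both are at most $\int_0^{t_n}(t_n-\sigma)^{\alpha-1}\sigma^{-\alpha}d\sigma=\pi/\sin\alpha\pi$.

These terms therefore contribute at most $c\tau^p\|x\|$. This is bounded by the right-hand side of (4.2), because $\alpha+\beta-1-p\le0$. ∎

## 5. Convergence analysis: General source function

### 5.1. The main error estimate

**Theorem 5.1 (ID$m$-BDF$k$).** *Let $0<\alpha\le1$, $1\le p\le k\le6$ and $v\in X$. Let $g=\partial_t^rh$ be as in (2.4). Assume (A1) and (A2), with*

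$$
m\ge p+r,\qquad K=\max\{p+r+1,\ \lfloor p+\alpha\rfloor\}.
$$

*Then (2.2) has a unique solution $u$.*

*Let $1\le n\le N$ and $0<\eta\le t_n$, and suppose that the restriction of $g$ to $(t_n-\eta,t_n)$ belongs to $W^{p,1}(t_n-\eta,t_n;X)$. Then $u$ is continuous on $(t_n-\eta/2,t_n)$ and has a left limit $u(t_n)$. The solution of (2.5) satisfies*

$$
\begin{aligned}
\|U^n-u(t_n)\|\le c\tau^p\Big(&t_n^{-p}\|v\|+\int_{[0,t_n)}(t_n-s+\eta)^{\alpha-1-p-r}\,d|h|(s)\\
&+\int_{t_n-\eta}^{t_n}(t_n-s)^{\alpha-1}\|g^{(p)}(s)\|\,ds\Big).
\end{aligned} \tag{5.1}
$$

*In particular, the choice $p=k$ gives order $k$ whenever $m\ge k+r$.*

*Proof.* **Initial data.** Since $m+1\ge p$, the sequence $\partial_\tau^\alpha\chi^n$ is admissible by Lemma 3.2(b). Apply Theorem 4.2 with $\beta=1-\alpha$ and $s=0$, for which $M=\lfloor p+\alpha\rfloor\le K$. This gives the solution for $g=0$ and the first term of (5.1). From now on let $v=0$.

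**Superposition.** Let $\beta\in\{-r,p\}$. Then $\beta\le p$, $m+\beta\ge p$ and $M=p-\beta+1\le K$. Theorem 4.2 therefore applies with $F^n=\partial_\tau^m\omega_{m+\beta}(t_n-s)$. Denote its solution by $u_{s,x}$.

We have $K-1+\beta\ge1$, so the map $s\mapsto\omega_{K-1+\beta}(\cdot-s)$ is bounded and continuous into $L^1(0,T)$. By Lemma 2.3, the map $(s,x)\mapsto J^Ku_{s,x}$ is continuous into $C([0,T];D)$, and its norm is at most $c\|x\|$.

Let $d\tilde h=\tilde q\,d\tilde\nu$ be any measure as in (2.4). It follows that $\int u_{s,\tilde q(s)}\,d\tilde\nu(s)$ is the solution with source $J^\beta\tilde h$. Taking $\beta=-r$ and $\tilde h=h$ proves existence. Uniqueness is Lemma 2.3.

By the bounds in Theorem 4.2 and dominated convergence, this integral may be evaluated pointwise, and is continuous in $t$, to the right of the support of $\tilde h$. If $\beta=p$, this holds for all $t$. The discrete solution is the corresponding integral of discrete solutions, since it depends linearly on finitely many values $G^j$. In either situation, integrating (4.2) bounds the error at $t_n$ by

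$$
c\tau^p\int_{[0,t_n)}(t_n-s)^{\alpha+\beta-1-p}\,d|\tilde h|(s). \tag{5.2}
$$

**Splitting the source.** Only the restriction of $h$ to $[0,t_n)$ affects $U^n$ and $u(t_n)$, so we work on that interval. Put

$$
I=(t_n-\eta,t_n),\qquad I'=(t_n-\eta,t_n-\eta/2),\qquad \ell=p+r\ge0 .
$$

By hypothesis, $h\in W^{\ell,1}(I;X)$ and $h^{(\ell)}=g^{(p)}$ on $I$.

Choose a smooth $\psi$ with $0\le\psi\le1$ and $|\psi^{(i)}|\le c\eta^{-i}$, such that $\psi=0$ for $t\le t_n-\eta$ and $\psi=1$ for $t\ge t_n-\eta/2$. Then

$$
g=\partial_t^r\big((1-\psi)h\big)+J^pH,\qquad H=(\psi h)^{(\ell)}\in L^1(0,t_n;X).
$$

The measure $(1-\psi)h$ is supported in $[0,t_n-\eta/2]$. The continuity assertion now follows from the superposition step.

On this support, $t_n-s\ge(t_n-s+\eta)/3$. Hence (5.2) with $\beta=-r$ bounds the error caused by the first part of $g$ by the second term of (5.1).

For the second part, (5.2) with $\beta=p$ gives the bound $c\tau^p\int_I(t_n-s)^{\alpha-1}\|H(s)\|\,ds$. Write $H=\psi g^{(p)}+H_1$. The term $\psi g^{(p)}$ produces the last term of (5.1).

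The function $H_1$ vanishes outside $I'$, and it is zero if $\ell=0$. Leibniz' rule and the usual inequality for intermediate derivatives on an interval of length $\eta/2$ give

$$
\|H_1\|_{L^1(I')}\le c\sum_{i<\ell}\eta^{i-\ell}\|h^{(i)}\|_{L^1(I')}\le c\big(\eta^{-\ell}\|h\|_{L^1(I')}+\|g^{(p)}\|_{L^1(I')}\big).
$$

On $I'$, both $t_n-s$ and $t_n-s+\eta$ are comparable to $\eta$. The contribution of $H_1$ is therefore bounded by the last two terms of (5.1). ∎

### 5.2. Product and convolution source functions

We now specialize to the sources of [1, 16]. We take $p=k$, with $K$ as in Theorem 5.1 for the value of $r$ indicated.

**Corollary 5.2.** *Let $f\in W^{k,1}(0,T;X)$.*

*(a) Let $g=t^\mu f(t)$. Assume either $\mu>-1$ and $m\ge k$ (with $r=0$), or $\mu\ge0$ and $m\ge k-1$ (with $r=-1$). Then*

$$
\begin{aligned}
\|U^n-u(t_n)\|\le c\tau^k\Big(&t_n^{-k}\|v\|+\sum_{j<k}t_n^{\alpha+\mu+j-k}\|f^{(j)}(0)\|+t_n^{\alpha+\mu-1}\int_0^{t_n}\|f^{(k)}(s)\|\,ds\\
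&+t_n^\mu\int_{t_n/2}^{t_n}(t_n-s)^{\alpha-1}\|f^{(k)}(s)\|\,ds\Big).
\end{aligned}
$$

*(b) Let $g=t^\mu*f$, with $\mu>-1$ and $m\ge k-1$ (with $r=-1$). Then*

$$
\|U^n-u(t_n)\|\le c\tau^k\Big(t_n^{-k}\|v\|+\sum_{j<k}t_n^{\alpha+\mu+1+j-k}\|f^{(j)}(0)\|+\int_0^{t_n}(t_n-s)^{\alpha+\mu}\|f^{(k)}(s)\|\,ds\Big).
$$

*The constants may also depend on $\mu$.*

*Proof.* Take $\eta=t_n/2$. The second term in parentheses in (5.1) is then at most $ct_n^{\alpha-1-k-r}|h|([0,t_n))$.

(a) Put $\mathcal N=\sum_{j<k}t_n^j\|f^{(j)}(0)\|+t_n^{k-1}\int_0^{t_n}\|f^{(k)}\|$. Taylor's formula gives $\|f^{(j)}(s)\|\le ct_n^{-j}\mathcal N$ for $j<k$ and $s\le t_n$, and also $\int_0^{t_n}\|f'\|\le c\mathcal N$. In both cases it follows that $|h|([0,t_n))\le ct_n^{\mu+1+r}\mathcal N$. On $(t_n/2,t_n)$ we have
$$\|g^{(k)}(s)\|\le ct_n^{\mu-k}\mathcal N+ct_n^\mu\|f^{(k)}(s)\|.$$
Insert these two bounds into (5.1).

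(b) Write $g=\sum_{j<k}c_jt^{\mu+1+j}f^{(j)}(0)+J^kH$ with $H=t^\mu*f^{(k)}$. The powers are covered by (a). For the source $J^kH$ we have $|h|([0,t_n))\le ct_n^{k-1}\int_0^{t_n}\|H\|$. Its error is therefore at most $c\tau^k\int_0^{t_n}(t_n-s)^{\alpha-1}\|H(s)\|\,ds$. Fubini's theorem gives the last term of the claim. ∎

**Remark 5.1.** For $k=2$ and constant $A$, Corollary 5.2 recovers the estimates of [1, Section 5], at the steps $n>2m$ where $U^n=V^n+v$. It no longer needs the hypothesis $\int_0^ts^{(\mu-1)/2}\|f''(s)\|\,ds<\infty$ imposed there for $\mu<0$. For $3\le k\le6$ and $\mu=0$, part (a) answers the question raised in [9], including the case $\alpha=1$.

## 6. Examples and sharpness

In the examples $v=0$ and $p=k$.

**Example 6.1 (interior singularities).** Let $t_*\in(0,T)$ be arbitrary, let $m=k$ and $r=0$, and take $\eta=(t_n-t_*)/2$ for $t_n>t_*$. For $g=|t-t_*|^\mu x$ with $-1<\mu<0$, (5.1) gives

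$$
\|U^n-u(t_n)\|\le c\tau^k(t_n-t_*)^{\alpha+\mu-k}\|x\|.
$$

For a Dirac impulse $x$ at $t_*$, the bound is $c\tau^k(t_n-t_*)^{\alpha-1-k}\|x\|$. The mesh need not contain $t_*$.

**Example 6.2 (hypersingular sources).** Let $r\ge1$ and $-r-1<\mu<-r$, and let $f\in C^{\max(k,r)}([0,T];X)$. Let $g$ be the Hadamard finite part of $t^\mu f(t)$, that is, $g=\Gamma(\mu+1)f\,\partial_t^r\omega_{\mu+r+1}$. The Leibniz formula (2.3), with $r$ in place of $K$, shows that $h=J^rg$ satisfies $\|h(t)\|\le ct^{\mu+r}\|f\|_{C^r}$. For $m\ge k+r$, (5.1) with $\eta=t_n/2$ gives

$$
\|U^n-u(t_n)\|\le c\tau^kt_n^{\alpha+\mu-k}\|f\|_{C^{\max(k,r)}}.
$$

The case $r=1$ with constant $A$ is the one considered in [17].

The condition $m\ge p+r$ in Theorem 5.1 cannot be weakened. This is true for every method that sees the source only through the grid values of $J^mg$.

**Theorem 6.1.** *Let $A$ be constant, with $Ax=-\lambda x$ for some $\lambda>0$ and $\|x\|=1$. Let $v=0$ and $m\ge r+1$. There is $c_0>0$ with the following property. For every $N\ge2$ there is a smooth $h$ with $\|h\|_{L^1(0,T;X)}=1$ such that $g=\partial_t^rh$ vanishes on $[T/2,T]$, all $G^n$ are zero, and*

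$$
\|U^N-u(T)\|=\|u(T)\|\ge c_0\tau^{m-r}.
$$

*Proof.* Choose $b\in C_c^\infty(0,1)$ with $b\ge0$ and $\int_0^1|b^{(m-r)}|=1$. Put

$$
G(t)=\tau^{m-r-1}b(t/\tau)\,x,\qquad h=G^{(m-r)}.
$$

Then $\|h\|_{L^1}=1$, the source $g=G^{(m)}$ is supported in $(0,\tau)$, and $J^mg=G$ vanishes at all grid points. Hence $U^n=0$ for all $n$.

Let $E$ be the scalar function with Laplace transform $(z^\alpha+\lambda)^{-1}$. For $\alpha=1$ it equals $e^{-\lambda t}$. For $\alpha<1$, collapsing the contour onto the negative axis gives

$$
E(t)=\frac{\sin\alpha\pi}{\pi}\int_0^\infty\frac{e^{-\sigma t}\sigma^\alpha\,d\sigma}{\sigma^{2\alpha}+2\lambda\sigma^\alpha\cos\alpha\pi+\lambda^2}.
$$

In both cases $(-1)^mE^{(m)}$ is positive and decreasing. Integration by parts gives $u(T)=\int_0^\tau E^{(m)}(T-s)G(s)\,ds$. Therefore

$$
\|u(T)\|\ge|E^{(m)}(T)|\,\tau^{m-r}\int_0^1b .\qquad∎
$$

For these sources and $\eta=T/2$, the right-hand side of (5.1) is at most $c\tau^p$. So (5.1) fails for every $p>m-r$. Particular sources can still converge faster, as the estimates for powers of $t$ in [16] show.

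## 7. Conclusions

On a uniform mesh, the scheme (2.5) has order $k\le6$ for time-dependent operators and nonsmooth initial data, for all $0<\alpha\le1$. The source needs $k$ derivatives only near the time of observation. Its earlier history enters through a weak norm, and $m=k+r$ integrations are sufficient and, in general, necessary.

As in [1, 16], the analysis concerns the time discretization and assumes that $J^mg$ is evaluated exactly. We report no computations. Nonlinear problems are not covered; for these see [11].

## References

1. M. Chen, J. Shi and Z. Zhou, *Modified BDF2 schemes for subdiffusion models with a singular source term*, Int. J. Numer. Anal. Model. 22 (2025), 897–924; arXiv:2207.08447. Section numbers refer to the 2022 preprint.
2. E. Cuesta, C. Lubich and C. Palencia, *Convolution quadrature time discretization of fractional diffusion-wave equations*, Math. Comp. 75 (2006), 673–696.
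3. P. Greiner, *An asymptotic expansion for the heat equation*, Arch. Rational Mech. Anal. 41 (1971), 163–218.
4. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
5. J. Guo and M. Lopez-Fernandez, *Generalized convolution quadrature for non smooth sectorial problems*, arXiv:2211.13862.
6. E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
7. B. Jin, B. Li and Z. Zhou, *Correction of high-order BDF convolution quadrature for fractional evolution equations*, SIAM J. Sci. Comput. 39 (2017), A3129–A3152.
8. B. Jin, B. Li and Z. Zhou, *Subdiffusion with a time-dependent coefficient: analysis and numerical solution*, Math. Comp. 88 (2019), 2157–2186.
9. B. Jin, B. Li and Z. Zhou, *Subdiffusion with time-dependent coefficients: improved regularity and second-order time stepping*, Numer. Math. 145 (2020), 883–913.
10. H.-O. Kreiss, V. Thomée and O. Widlund, *Smoothing of initial data and rates of convergence for parabolic difference equations*, Comm. Pure Appl. Math. 23 (1970), 241–259.
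11. B. Li and S. Ma, *Exponential convolution quadrature for nonlinear subdiffusion equations with nonsmooth initial data*, SIAM J. Numer. Anal. 60 (2022), 503–528.
12. C. Lubich, *Convolution quadrature and discretized operational calculus. I*, Numer. Math. 52 (1988), 129–145.
13. C. Lubich, *Convolution quadrature revisited*, BIT 44 (2004), 503–514.
14. R. Metzler and J. Klafter, *The random walk's guide to anomalous diffusion: a fractional dynamics approach*, Phys. Rep. 339 (2000), 1–77.
15. P. Sammon, *Fully discrete approximation methods for parabolic problems with nonsmooth initial data*, SIAM J. Numer. Anal. 20 (1983), 437–470.
16. J. Shi and M. Chen, *High-order BDF convolution quadrature for subdiffusion models with a singular source term*, SIAM J. Numer. Anal. 61 (2023); arXiv:2305.03384.
17. J. Shi, M. Chen and J. Cao, *High-order BDF convolution quadrature for fractional evolution equations with hyper-singular source term*, arXiv:2309.09664.
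18. H. Tanabe, *Equations of Evolution*, Pitman, 1979.
19. H. Zhou and W. Tian, *Two time-stepping schemes for sub-diffusion equations with singular source terms*, J. Sci. Comput. 92 (2022); arXiv:2109.13473.
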